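\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bx}{{\bf x}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bb}{{\bf b}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf THE LORENTZ-DIRAC EQUATION:}
\centerline{\bf WHEN PREACCELERATION FORMS A HORIZON}
\centerline{\bf AND WHEN IT DOES NOT}
\vskip 0.3cm

{\it For the relativistic Lorentz-Dirac equation in three dimensions, every initial position and velocity is shown to have a non-runaway solution in fields of any strength whose potential energy is bounded below, while in the attractive Coulomb field every solution escapes to infinity and an explicit open set of initial data has runaway solutions only.}

03.50.De
\vskip 0.3cm

Dirac's equation for a radiating point charge [1-3] is of third order. The missing initial acceleration is usually fixed by integrating backward from zero final acceleration, and one must then ask which initial positions and velocities can be reached. Hale and Stokes [4] proved existence theorems by a fixed point method, under restrictions on the force (we have not had their paper at hand and do not compare hypotheses in detail). Spohn [5] described the physical solutions for small radiation reaction. Outside that regime they need not be unique, as studies of one-dimensional steps and barriers show [6,7]. In strong fields even the convergence of the preacceleration integral is a difficulty [8], because the four-force grows with the energy.

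Vlasov [9] argued, from a nonrelativistic step force, that backward integration leaves some initial data unavailable, and called this an event horizon. A related difficulty is known for the attractive Coulomb field. Eliezer [10] showed that a charge moving radially cannot fall on the centre. For non-radial motion, Carati [11] proved the absence of collisions and Marino [12] proved escape to infinity, both in the nonrelativistic approximation (see also the account in [13]).

Here we treat the horizon problem for the full relativistic equation in three dimensions. We prove that no horizon forms in a large class of fields, with no smallness or symmetry assumption, and that none forms for the step of [9]. We then prove that a horizon does form around an attracting point charge. In doing so we obtain the theorems of [11,12] without the nonrelativistic approximation, which to our knowledge has not been done before.

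\medskip

We put $c=1$ and absorb the factor $e/m$ into the external fields $\bE,\bB$. A prime denotes $d/dt$, $s$ is the proper time, $\bv=\bx'$ and $\gamma=(1-v^2)^{-1/2}$. The index $0$ marks values at $t=0$. Let the electric field have the form
$$\bE=-\nabla V(\bx)+\bE_1(t,\bx),\qquad V\ge0,\qquad |\bE_1|\le M. \eqno(1)$$
Here $\bE_1$ and $\bB$ are continuous, and no bound is imposed on $\bB$. The function $V$ is of class $C^1$ outside a finite, possibly empty, set $S$, and $V\ge c_1/{\rm dist}(\bx,S)$ near $S$ for some $c_1>0$. This class contains all bounded continuous fields, all $C^1$ potentials bounded below, and the fields of repelling point charges at rest.

Without radiation reaction $(\gamma+V)'=\bE_1\cdot\bv\le M$. So all initial data with $\bx_0\notin S$ have a solution for all $t\ge0$, and
$$\gamma(t)\le{\rm const}+Mt. \eqno(2)$$

With radiation reaction the equation of motion is
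$$a^\mu-k\Big({da^\mu\over ds}-\alpha^2u^\mu\Big)=f^\mu,\qquad
f^\mu=\gamma\,(\bE\cdot\bv,\ \bE+\bv\times\bB). \eqno(3)$$
Here $k=2e^2/3m$, $u^\mu=\gamma(1,\bv)$, $a^\mu=du^\mu/ds$, and $\alpha=(a^\mu a_\mu)^{1/2}$ is the proper acceleration (signature $-+++$). Introduce
$$\bw=\gamma^3\bv',\qquad p=\gamma'=\bv\cdot\bw .$$
Then $a^\mu=(\gamma p,\ \gamma p\bv+\bw/\gamma)$ and $\alpha^2=p^2+w^2/\gamma^2$, so that
$$|p|\le\alpha,\qquad |\bw|\le\gamma\alpha,\qquad |\bv'|\le\alpha. \eqno(4)$$
Equation (3) gives
$$k\bw'=\bw/\gamma-\gamma\,[\,\bE+\bv\times\bB-(\bE\cdot\bv)\bv\,], \eqno(5a)$$
$$k(\gamma p)'=k\alpha^2+p-\bE\cdot\bv, \eqno(5b)$$
$$|\,k\alpha'-\alpha/\gamma\,|\le|\bE|+|\bB|\quad\hbox{(almost everywhere)}. \eqno(5c)$$
Equation (5b) is the time component of (3). Equation (5a) is the space part minus $\bv$ times the time component; it is equivalent to (3) and is the form used by Ibison and Puthoff [14]. Inequality (5c) follows by contracting (3) with $a_\mu$, since $(f^\mu f_\mu)^{1/2}\le\gamma(|\bE|+|\bB|)$.

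By (4) and (5c), the variables $(\bx,\gamma\bv,\bw)$ stay bounded on any finite interval of $t$ on which the field is bounded along the path. Hence a solution can end at a finite time only by running into a singular point of the field.

We call a solution on $0\le t<\infty$ a {\it runaway} if $p\to+\infty$, and {\it non-runaway} otherwise. By (4), a solution obeying Dirac's condition $\alpha\to0$ is non-runaway.

The main tool is the function
$$D=k\gamma\,(p-M)-V. \eqno(6)$$
From (5b) and (4),
$$D'=k\alpha^2+(1-kM)p-\bE_1\cdot\bv\ \ge\ (1+kp)(p-M). \eqno(7)$$

Suppose that $D(t_1)>0$. Wherever $D>0$ we have $p>M$ and hence $D'>0$, so $D$ stays positive. Using $D\le k\gamma(p-M)$ in (7), we get
$$(D/\gamma)'\ge(p-M)/\gamma>0\qquad(t\ge t_1).$$
Therefore $p\ge M+\delta$, where $k\delta=D(t_1)/\gamma(t_1)$, and $(D/\gamma)'\ge\delta(M+\delta)^{-1}(\ln\gamma)'$. If the solution exists for all $t\ge0$, then $\gamma$, $D/\gamma$ and $p$ all tend to $+\infty$. The solution is a runaway.

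Suppose instead that $D\le0$ on $[0,t]$. The right side of (7) is at least $(1+kM)(p-M)$, so
$$0\ge D(t)\ge D_0+(1+kM)(\gamma-\gamma_0-Mt).$$
This bounds $\gamma$ from above and $D$ from below. Since $V\le k(\gamma^2/2)'-D$, we obtain
$$\gamma(t)\le\gamma_0+|D_0|+Mt, \eqno(8a)$$
$$\int_0^tV\,dt\le{k\over2}\gamma(t)^2+t\,\big[\,|D_0|+(1+kM)(\gamma_0+Mt)\big]. \eqno(8b)$$
So a solution on $[0,\infty)$ is non-runaway exactly when $D\le0$ at all times, and then it obeys (2).

We next bound the initial acceleration. Take a solution that is either non-runaway, or defined on $[0,T]$ with $\alpha(T)=0$. In the second case $D(T)\le0$, so in both cases $D\le0$ throughout. Let $L>0$, let $N$ bound $|\bE|+|\bB|$ for $0\le t\le L$, $|\bx-\bx_0|\le L$, and put $\mu=M+1/k$. We claim that, whatever the value of $T$,
$$\alpha_0\le\max\Big\{6\mu,\ \ {2NL\over k},\ \ {10(\gamma_0+V_0)\over L}\Big\}. \eqno(9)$$

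Let $\alpha_0$ exceed the first two numbers. By (5c), $\alpha'\ge-N/k$. Hence $\alpha\ge\alpha_0/2>3\mu$ up to time $L$, and in particular $T>L$. Since $|1-kM|\le k\mu$ and $M\le k\mu^2/4$, the equality in (7) gives on $[0,L]$
$$D'\ge k\alpha^2-k\mu\alpha-k\mu^2/4\ge k\alpha^2/2\ge k\alpha_0^2/8 .$$
Now integrate, and use $D(L)\le0$, $M<\alpha_0/6$ and $1<k\alpha_0/6$:
$${k\alpha_0^2L\over8}\le-D_0\le k\gamma_0(M+\alpha_0)+V_0\le k\alpha_0\,{7\gamma_0+V_0\over6}.$$
This proves (9).

Now fix $\bx_0,\bv_0$ and $T$, and assume for the moment that the field is smooth and $S$ is empty. Multiply the field by $\lambda\in[0,1]$ and consider the shooting map
$$\Phi_\lambda:\ \bw_0\mapsto\bw(T).$$
It is defined on all of $\mathbb R^3$ and is continuous in $(\lambda,\bw_0)$. By (4) and (9), all its zeros lie inside one ball, independent of $\lambda$. For $\lambda=0$, equation (5a) gives
$$\Phi_0(\bw_0)=\bw_0\,\exp\int_0^T{dt\over k\gamma},$$
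a positive multiple of $\bw_0$. So $\Phi_0$ has Brouwer degree 1 on that ball. By homotopy invariance $\Phi_1$ also has degree 1, and therefore has a zero. Thus backward integration from $\alpha(T)=0$ reaches the given initial data.

For a general field (1), cut off $V$ near $S$ and mollify. This gives smooth fields of the form (1), with the same $M$, such that $V_n,\nabla V_n,\bE_{1n},\bB_n$ converge locally uniformly away from $S$. Let $\bx_n$ be the solution just found for the $n$-th field and $T=n$. By (9) with $L<{\rm dist}(\bx_0,S)$, the numbers $\alpha_n(0)$ and $D_n(0)$ are bounded. So (8a,b) hold uniformly in $n$.

Since $|\bx_n'|<1$, a subsequence converges locally uniformly to a path $\bx(t)$. If this path first met $S$ at a time $t_*$, we would have $V\ge c_1/(t_*-t)$ just before $t_*$. This contradicts (8b) and Fatou's lemma. So the path avoids $S$, and the fields along $\bx_n$ are uniformly bounded on each finite time interval for large $n$. By (4) and (5), so are $\gamma_n\bv_n$, $\bw_n$ and their derivatives. The Arzel\`a-Ascoli theorem gives a limit that solves (5a) and has $D\le0$. We have proved:

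\medskip
{\bf (A)} {\it In any field of the form (1), every initial position $\bx_0\notin S$ and every initial velocity $|\bv_0|<1$ belong to a non-runaway solution of (3), defined for all $t\ge0$. Its energy obeys the same bound (2) as without radiation reaction.}
\medskip

If $|\bE|+|\bB|\le N$ everywhere, we may take $V=0$ and apply (9) at any instant with $L=(5k\gamma/N)^{1/2}$. Every non-runaway solution then satisfies
$$\gamma'\le M,\qquad\alpha\le\max\big\{6\mu,\ (20N\gamma/k)^{1/2}\big\}. \eqno(10)$$
So its proper acceleration is at most of order $\gamma^{1/2}$, although the four-force can be of order $\gamma$.

Dirac's condition $\alpha\to0$ cannot hold in every field (1); it fails in a uniform electric field. Suppose, however, that $|\bE_1(t,\bx)|\le M(t)$, with $M(t)$ nonincreasing and integrable on $[0,\infty)$. Suppose also that the field is bounded outside every neighbourhood of $S$. By (5b), the energy with the Schott term included obeys
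$$H=\gamma-k\gamma p+V,\qquad H'=\bE_1\cdot\bv-k\alpha^2. \eqno(11)$$
Choose $t_1$ with $kM(t_1)\le1/2$, and use $M=M(t_1)$ in (6) for $t\ge t_1$. A non-runaway solution has $D\le0$, so $H=(1-kM)\gamma-D\ge\gamma/2$. By (11), $H$ and $\gamma$ are then bounded and $\int^\infty\alpha^2dt<\infty$.

Since $V=H-\gamma+k(\gamma^2/2)'$, the integrals $\int_t^{t+1}V\,dt$ are bounded too. As $|\bv|<1$, the particle keeps a fixed distance from $S$, so the field along its path is bounded by some $N$. Then $\alpha'\ge-N/k$ gives
$$\alpha(t)^3\le{3N\over k}\int_t^\infty\alpha^2\,dt\ \longrightarrow\ 0. \eqno(12)$$

The initial data may also be given in the infinite past. Let the field be continuous and bounded by $N$, and take $V=0$. Let $\bX(t)=\bb+t\bv_{in}$ be a free motion such that the field vanishes for $|\bx-\bX(t)|\le\rho(t)$, where $\rho(t)\to\infty$ as $t\to-\infty$. By (A), there is a non-runaway solution $\bx_n$ with the position and velocity of $\bX$ at $t=-n$.

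Consider an interval $[-n,t_1]$ on which the field vanishes along $\bx_n$. There (5b) gives $k\gamma p'\ge p$, so $kp-\ln\gamma$ does not decrease. If $\gamma(t)>\gamma_{in}$, compare $t$ with the last earlier instant at which $\gamma=\gamma_{in}$. At that instant $p\ge0$, while $p(t)\le M$. Hence
$$\gamma\le\Gamma=\gamma_{in}e^{kM}\quad\hbox{on }[-n,t_1].$$
By (10), $\alpha(t_1)\le\alpha_*$, with $\alpha_*$ independent of $n$ and $t_1$. Put $\ell=k\Gamma$. Integrating $k\gamma\alpha'=\alpha$ and using (4), we find on this interval
$$\ell^2\alpha,\quad\ell\,|\bv_n-\bv_{in}|,\quad|\bx_n-\bX|\ \ \le\ \ \alpha_*\ell^2e^{(t-t_1)/\ell}. \eqno(13)$$
Fix $t_*$ such that $\rho(t)\ge\alpha_*\ell^2+1$ for $t\le t_*$. By (13), $\bx_n$ cannot leave the field-free tube before $t_*$, so (13) holds with $t_1=t_*$. For $t\ge t_*$ we have the uniform bounds (10). A subsequence therefore converges to a solution on the whole time axis that obeys (10) and (13). Consequently:

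\medskip
{\bf (B)} {\it If $|\bE_1|$ has a nonincreasing integrable bound $M(t)$, and the field is bounded outside every neighbourhood of $S$, then every non-runaway solution radiates a finite energy and satisfies $\alpha\to0$. In a bounded continuous field, every free motion whose distance from the support of the field tends to infinity as $t\to-\infty$ is the incoming asymptote of a non-runaway solution.}
\medskip

The example of [9] is nonrelativistic and discontinuous, so we treat it separately. The equation is
$$x''-kx'''=g(x), \eqno(14)$$
where $g=A>0$ for $-d<x<0$ and $g=0$ elsewhere. Take smooth $g_n$, with $0\le g_n\le A$, that converge to $g$ locally uniformly away from the two edges. For given $x(0)$ and $x'(0)$,
$$e^{-n/k}x''(n)=x''(0)-k^{-1}\int_0^ne^{-t/k}g_n(x)\,dt .$$
The right side is $\le0$ for $x''(0)=0$ and $>0$ for $x''(0)=A$. So some solution has $x''(n)=0$, and for it $0\le x''\le A$ on $[0,n]$. Along a subsequence we obtain a limit with
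$$x''(t)=k^{-1}\int_t^\infty e^{(t-\tau)/k}G(\tau)\,d\tau,$$
where $G$ is a weak-$*$ limit of $g_n(x_n(t))$. Away from the edges $G=g(x)$. At almost every instant spent on an edge we have $x'=x''=x'''=0$, so $G=0=g(x)$ there too. Hence (14) holds almost everywhere, with $x''$ continuous.

The function $x(t)$ is convex, so it is eventually monotone. It cannot stay in $(-d,0)$ forever, since $x''=A$ would follow. So it eventually stays outside that interval, and then $x''=0$.

Thus {\it all initial data for (14) belong to a solution that is free in the future, and the step forms no horizon}. The turning point found in [9] is real, but it limits only that one trajectory. Followed further into the past, the particle returns to the step: this is a reflected motion, of a type described in [7]. The points beyond it are reached from other final data.

\medskip

Now let the potential be unbounded below. Take the attractive Coulomb field
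$$\bE=-Z\bx/r^3,\qquad\bB=0,\qquad r=|\bx|,\qquad Z>0.$$
Without radiation reaction, all non-radial data with $\gamma-1<Z/r$ and sufficient angular momentum give bound orbits. For (3), we combine the energy balance with the radial projection of the equation, a strategy taken from the nonrelativistic theory [11,12].

Put $h=1-H$, where $H$ is given by (11) with $V=-Z/r$. Then
$$k\gamma p=\gamma-1+h-Z/r,\qquad h'=k\alpha^2. \eqno(15)$$
Put also
$$U=\bx\cdot\bw,\qquad Y=U-\gamma,\qquad q=1-r'^2\ge\gamma^{-2}.$$
By (4), $|U|\le r\gamma\alpha$. The scalar product of (5a) with $\bx$, and the identity $rr''=v^2-r'^2+\bx\cdot\bv'$, give
$$kY'=kU'-kp={U\over\gamma}+{Z\gamma q\over r}={Y\over\gamma}+1+{Z\gamma q\over r}, \eqno(16a)$$
$$rr''=(q-\gamma^{-2})+{U\over\gamma^3}=q+{Y\over\gamma^3}. \eqno(16b)$$
Substituting (15) in (16a) and using $\gamma^2q\ge1$, we get
$$k\gamma U'\ge\gamma-1+U+h. \eqno(16c)$$

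We first exclude collisions. If a solution ends at a finite time $T$, then $r\to0$. Hence $r\le T-t$ and $\int^Tdt/r=\infty$. By (16b), the radial rapidity $\eta={\rm artanh}\,r'$ obeys
$$\eta'={1\over r}+{Y\over\gamma^3qr}. \eqno(17)$$
If $Y\ge0$ at some instant, then $Y$ stays nonnegative by (16a), and $\eta'\ge1/r$ from then on. Otherwise $Y<0$ on $[0,T)$. Then $kY'\ge Y$, so $Y$ is bounded, and integration of (16a) gives $\int^T\gamma q\,dt/r<\infty$. Since $1/(\gamma^3q)\le\gamma q$, the last term of (17) is integrable.

In both cases $\eta\to+\infty$, that is $r'\to1$. This is incompatible with $r\to0$. So every solution exists for all $t\ge0$. As $h$ does not decrease, two cases remain.

\smallskip
Consider first the case $h(t_1)=\delta>0$ for some $t_1$. Suppose that $U\le-h$ for all $t\ge t_1$. Then $h\le r\gamma\alpha$, and (15) with $p\le\alpha$ gives
$$\gamma\alpha\,(k+Z/h)\ge\gamma-1+h. \eqno(18)$$
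The right side is at least $\gamma\min(1,\delta)$. So $\alpha$ is bounded away from zero, and $h\to\infty$. Using $(\gamma+h-1)^2\ge4\gamma(h-1)$ in (18), we find for large $t$
$${dh\over ds}=k\gamma\alpha^2\ge{4k(h-1)\over(k+Z/h)^2}\ge{2h\over k}.$$
On the other hand, (16c) gives $k\,dU/ds\ge U$, so $h\le|U|\le{\rm const}\cdot e^{s/k}$. This bound forces $s\to\infty$, and then it contradicts the growth of $h$ as $e^{2s/k}$.

Hence $U+h=\varepsilon>0$ at some instant after $t_1$. From then on (16c) gives $kU'\ge\min(1,\varepsilon)$. So $U$ becomes and stays positive, and $r$ is then convex by (16b).

If $r'$ stayed $\le0$, then $r$ would be bounded and $q\to1$. By (16a), $Y$ would become positive, and (16b) would give $r''\ge q/r\ge{\rm const}>0$, a contradiction. Therefore $r'$ becomes positive and $r\to\infty$.

For large $t$ we now have $Z/r\le\delta/2$. By (15), $kp\ge\min(1,\delta/2)$, so $\gamma\to\infty$. Also $kp\ge1+z$, where $z=(h-1-\delta/2)/\gamma$. Hence
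$$z'={k\alpha^2-zp\over\gamma}\ge{p\,(kp-z)\over\gamma}\ge(\ln\gamma)'.$$
Thus $z\to\infty$ and $p\to\infty$. The solution is a runaway.

\smallskip
Consider next the case $h\le0$ for all $t$. By (15), $\int^\infty\alpha^2dt<\infty$, and the kinetic energy $K=\gamma-1$ obeys $k\,dK/ds\le K-Z/r$. Put $P=\gamma|\bv|$. We claim that at every instant
$$K\,(r+kP)\ge Z. \eqno(19)$$
Suppose that (19) fails at some instant, which we take as $t=0$. Then $Q=Kr-Z$ has $Q_0<-kK_0P_0\le0$. As long as $Q\le Q_0$, we have $k\,dK/ds\le Q/r<0$. So $K$ and $P$ decrease, and
$$dQ/ds\le Q/k+KP\le Q_0/k+K_0P_0<0 .$$
Hence $Q\le Q_0$ forever, and $kK'\le Q_0/[\gamma_0(r_0+t)]$. The integral of the right side diverges to $-\infty$, which contradicts $K\ge0$. This proves (19).

The particle escapes in this case too. Otherwise $r(t_n)\le R$ for some $R$ and some $t_n\to\infty$. By (19), $|\bv(t_n)|\ge v_R>0$. Fix $\Lambda>R/v_R$ and a smooth function $\chi(\tau)$ that is positive for $|\tau|<\Lambda$ and zero elsewhere.

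Let $\varepsilon_n$ be the integral of $\alpha$ over the interval $|t-t_n|\le\Lambda$; then $\varepsilon_n\to0$. On this interval $\gamma$ and $\bv$ vary by at most $\varepsilon_n$, and $|U|\le(R+\Lambda)\gamma\alpha$. Multiply (16a) by $\chi(t-t_n)$ and integrate the term $kU'$ by parts. This gives
$$\int\chi\,{\gamma q\over r}\,dt\le{\rm const}\cdot\gamma(t_n)\,\varepsilon_n,
\qquad\hbox{hence}\qquad\int\chi\,{q\over r}\,dt\to0 .$$
By (16b), $r''\le q/r+\alpha$, so $\limsup\int\chi''r\,dt\le0$.

Along a subsequence, $\bx(t_n+\tau)$ converges uniformly to a straight line $\bb+\tau\bv_\infty$, with $|\bb|\le R$ and $|\bv_\infty|\ge v_R$. The convex function $|\bb+\tau\bv_\infty|$ has a strict minimum inside $(-\Lambda,\Lambda)$. Therefore $\int\chi''\,|\bb+\tau\bv_\infty|\,d\tau>0$, a contradiction.

So $r\to\infty$. The field is then bounded along the path, and (12) gives $\alpha\to0$. Collecting the two cases, we have proved:

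\medskip
{\bf (C)} {\it In the attractive Coulomb field, every solution of (3) exists for all $t\ge0$, never reaches the centre, and escapes to infinity. Either $H\ge1$ at all times and $\alpha\to0$, or the solution is a runaway. If
$$(\gamma_0-1)\,\big(r_0+k\gamma_0|\bv_0|\big)<Z, \eqno(20)$$
then the solution is a runaway for every choice of the initial acceleration.}
\medskip

The region (20) is open and unbounded, and no motion with vanishing final acceleration passes through it. It contains every state of rest. It also contains every circular Kepler orbit with $r>k\gamma^2v$, because such orbits have $Z=r(\gamma-1)(1+1/\gamma)$. As $k\to0$ at fixed $Z$, it exhausts the set $\gamma-1<Z/r$ of states with negative binding energy. We have not determined the exact boundary of the unavailable set, and (A) and (B) assert existence only, since uniqueness is false in general [6,7].

Two conclusions follow for the method of backward integration:

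(i) in the fields (1), however strong, every initial position and velocity has a non-runaway solution, so objections to the method must rest on preacceleration or nonuniqueness rather than on a horizon;

(ii) around an attracting point charge the horizon is real, and it is caused by the infinite depth of the potential: for the smoothed potential $-Z(r^2+\epsilon^2)^{-1/2}$, with any $\epsilon>0$, results (A) and (B) give a solution with $\alpha\to0$ for all initial data.

\vskip 3mm
\begin{enumerate}
\item P.A.M.Dirac, Proc. Roy. Soc. (London), 1938, A167, p.148.
\item F.Rohrlich, {\it Classical Charged Particles}, Addison-Wesley, Reading, Mass., 1965.
\item S.Parrott, {\it Relativistic Electrodynamics and Differential Geometry}, Springer, 1987.
\item J.K.Hale and A.P.Stokes, J. Math. Phys., 1962, v.3, p.70.
\item H.Spohn, {\it The critical manifold of the Lorentz-Dirac equation}, physics/9911027.
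\item W.E.Baylis and J.Huschilt, Phys. Rev., 1976, D13, p.3237; A.Carati, P.Delzanno, L.Galgani and J.Sassarini, Nonlinearity, 1995, v.8, p.65.
\item F.Denef, J.Raeymaekers, U.M.Studer and W.Troost, {\it Classical tunneling from the Lorentz-Dirac equation}, hep-th/9602066.
\item P.O.Kazinski and M.A.Shipulya, arXiv:1012.5728, Sec. II.
\item A.A.Vlasov, {\it The Lorentz-Dirac equation: one more paradox of preacceleration}, hep-th/9702177.
\item C.J.Eliezer, Proc. Camb. Phil. Soc., 1943, v.39, p.173; S.Parrott, Found. Phys., 1993, v.23, p.1093, and math-ph/0505042.
\item A.Carati, J. Phys. A, 2001, v.34, p.5937.
\item M.Marino, J. Phys. A, 2003, v.36, p.11247.
\item {\it On the nonradiating motion of point charges}, arXiv:0805.1862, Sec. 4.
\item M.Ibison and H.E.Puthoff, J. Phys. A, 2001, v.34, p.3421.
\end{enumerate}

\end{document}
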